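\documentclass[10pt,twocolumn,aps,prx,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Eh}{E_{\mathrm{hpf}}}
\newcommand{\Vh}{\mathcal{V}_{\mathrm{hpf}}}
\newcommand{\kL}{k_{\mathrm{L}}}
\newcommand{\kc}{k_{\mathrm{cl}}}
\newcommand{\kB}{k_{\mathrm{B}}}

\begin{document}
\title{Limit of quantum suppression in cold charge exchange\\ and its reversal by isotope substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum interference can slow a cold reaction even when many partial waves contribute. Katz \textit{et al.} measured this effect for hyperfine de-excitation in $^{87}$Rb--$^{87}$Rb$^+$ charge exchange and found $0.015\pm0.012$ times the Langevin rate $\kL$. Neither this value nor the phase-locking law used to interpret it excludes a vanishing rate. Here, we show that the suppression has a limit, and that it reverses in the neighboring isotope. During the picoseconds that the pair spends as a molecule, the hyperfine interaction shifts the interference phase in opposite directions for even and odd partial waves. We derive a closed-form thermal rate that includes this effect, and a lower bound that allows for tunneling and for any position of the shape resonances. For $^{87}$Rb at $0.6$\,mK, the rate cannot fall below $(2.2\pm0.4)\times10^{-3}\kL$, about $1/90$ of the classical value, whatever the scattering lengths. For $^{85}$Rb--$^{85}$Rb$^+$ we predict a rate of about $0.4\,\kL$, nearly twice its classical value and some 25 times the measured $^{87}$Rb rate. The $^{85}$Rb rate remains above the classical value when the measurement, the potentials and the resonances are all taken at their least favorable limits.
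\end{abstract}
\maketitle

\section*{Introduction}
How completely can interference switch off a reaction that proceeds through many partial waves? In resonant charge exchange, an atom and its parent ion follow two molecular potentials, gerade and ungerade, and the outcome is set by the difference of the two scattering phases. This difference accumulates at short range, where the collision energy and the centrifugal potential are small perturbations. It is therefore nearly common to all partial waves. The effect, known as partial-wave phase locking, was described for resonant exchange by C\^ot\'e and Simbotin~\cite{cote} and for spin exchange by Sikorsky \textit{et al.}~\cite{sikorsky}.

Experiments have since entered this regime. Walewski \textit{et al.} used several Sr$^+$ isotopes to calibrate a model of spin-changing collisions with Rb~\cite{walewski}. Das \textit{et al.} recently resolved shape resonances and identical-particle interference in He$^+$--He collisions, a system light enough for first-principles theory~\cite{das}. For heavy atom--parent-ion pairs, the benchmark is the measurement by Katz \textit{et al.} of hyperfine de-excitation resonant charge exchange (HDRCE) in $^{87}$Rb--$^{87}$Rb$^+$~\cite{katz}. At $0.6$\,mK they obtained
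\begin{equation}\label{eq:exp}
k_{87}=(0.015\pm0.012)\,\kL ,
\end{equation}
where $\kL$ is the Langevin rate coefficient. The classical value is $3\kL/16$.

This result leaves two questions open. First, it lies only $1.25$ standard deviations from zero, so it puts no upper limit on the depth of the suppression. The multichannel quantum defect theory (MQDT) used to interpret it~\cite{katz,li} omits the hyperfine interaction at short range, and its phase-locked rate vanishes for equal quantum defects. Second, the relevant phase cannot be computed \textit{ab initio}, and no rate was predicted for any other Rb isotope pair.

Here, we answer both questions. We show that the omitted interaction sets a floor on the rate that cooling within the many-partial-wave regime does not remove. We obtain the thermal rate in closed form and bound the effect of the centrifugal barrier without knowing the resonance positions. We then show that replacing $^{87}$Rb by $^{85}$Rb moves the reaction from a dark fringe to a bright one. The work is theoretical. It uses Eq.~(\ref{eq:exp}) as published and involves no new measurement or numerical scattering calculation.

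\section*{Interference pathways with hyperfine coupling}
Consider a $^2S_{1/2}$ atom with nuclear spin $I$ in its upper hyperfine level, colliding with an unpolarized parent ion. The hyperfine splitting is $\Eh=A(I+\frac12)$, where $A$ is the contact coupling constant. Let $\Delta=\delta_g-\delta_u$ be the difference of the short-range phases. In the phase-locked limit of Ref.~\cite{katz}, the HDRCE rate is
\begin{equation}\label{eq:old}
k=2\kc\sin^2\Delta,\qquad \kc=\frac{I}{2(2I+1)}\,\kL ,
\end{equation}
where $\kc$ is the classical rate obtained for a random phase.

Equation~(\ref{eq:old}) neglects $\Eh$ at short range because it is much smaller than the molecular potentials. Near a dark fringe, however, what matters is the phase $\Eh\tau/\hbar$ accumulated during the time $\tau$ that the pair spends as a molecule. For $^{87}$Rb this is about $0.3$\,rad, which is comparable to the value of $\Delta$ implied by the measurement.

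This phase does not cancel between the two pathways. In the molecule, the electron couples to the total spin of both nuclei. Because the nuclei are identical, the gerade and ungerade pathways carry different total nuclear spins and so have different hyperfine energies. The two spin values are interchanged when the partial wave $l$ changes by one. Even and odd waves therefore have their dark fringes at different values of $\Delta$, and no pair of potentials can extinguish both.

The diagonal hyperfine energy of a molecule is a known ingredient of neutral-atom scattering theory. It appears in the accumulated-phase method~\cite{verhaar}, and related corrections appear in energy-dependent frame transformations~\cite{burke,laskowski}. To our knowledge, its parity-alternating effect on phase-locked charge exchange, and the resulting limit, have not been derived before.

\section*{Theoretical Framework}
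At zero magnetic field, the collision separates into two-channel problems labeled by $l$ and the total spin $F_{\rm tot}$. Each is characterized by
\begin{equation}
c=\pm\frac{F_{\rm tot}+1/2}{2I+1},
\end{equation}
with a sign that alternates with $l$. We find that one passage through short range de-excites the atom with probability (see Methods)
\begin{equation}\label{eq:p}
p=(1-c^2)(1-\pi\zeta c)\sin^2(\Delta+c\,\epsilon),\quad
\epsilon=\frac{\Eh\tau}{2\hbar}.
\end{equation}
Here $\tau$ is the mean of the gerade and ungerade dwell times inside a radius $R_x$, at which the exchange phase accumulated on approach reaches $e^{-\gamma_E}\simeq0.56$ ($\gamma_E$ is Euler's constant). The small parameter $\zeta$ is the hyperfine phase acquired while crossing $R_x$. Equation~(\ref{eq:p}) holds to first order in $\zeta$ and reduces to the model of Ref.~\cite{katz} for $\epsilon=\zeta=0$.

The phase varies weakly with partial wave, $\Delta=\Delta_0+b(l+\frac12)^2$. Averaging over spin states and over thermal Langevin collisions gives
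\begin{align}\label{eq:main}
k&=\kc\left\{1-\Vh\,\mathrm{Re}\left[e^{2i\Delta_0}\,w\!\left(2b\sqrt{\kB T/E^*}\right)\right]\right\}\nonumber\\
&\equiv\kc\left(1-\mathcal V\cos2\bar\Delta\right).
\end{align}
Here $w(z)=e^{-z^2}\mathrm{erfc}(-iz)$, $E^*$ is the $s$-wave energy scale, and small constant phase offsets are absorbed in $\Delta_0$. The second line defines the visibility $\mathcal V=\Vh|w|$ and the thermal phase $\bar\Delta$. The hyperfine visibility is independent of temperature. To leading order,
\begin{equation}\label{eq:Vh}
\Vh=1-\frac{I(I+1)}{6}\left(\frac{A\tau}{\hbar}\right)^2 .
\end{equation}
Unlike a scattering length, $\tau$ is a classical quantity that is insensitive to small errors in the potentials.

Equation~(\ref{eq:main}) treats capture over the centrifugal barrier classically. Tunneling and shape resonances depend on a second unknown, the phase common to both potentials. We show that for every value of that phase
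\begin{equation}\label{eq:bound}
k\ge\eta\,\kc\left(1-\mathcal V\cos2\bar\Delta\right),\qquad
\eta=1-\frac{1.10}{L_T},
\end{equation}
up to relative corrections of order $L_T^{-2}$. Here $L_T=(4\kB T/E^*)^{1/4}$ is the typical number of partial waves. In the bound, $\mathcal V$ and $\bar\Delta$ are evaluated with slightly modified thermal weights (see Methods). At $0.6$\,mK, $L_T=13.2$ and $\eta=0.917$, so barrier effects can lower the rate by at most about $8\%$.

\section*{Results}
For $^{87}$Rb we obtain $R_x=30.5\,a_0$, $\tau=6.6$\,ps, $\epsilon=0.142$ and $\zeta=0.037$, with an estimated uncertainty of $10\%$ in $\tau$. These give $1-\Vh=0.0126$. Since $\mathcal V\le\Vh$, Eq.~(\ref{eq:bound}) yields
\begin{equation}\label{eq:floor}
k_{87}\ge\eta\,(1-\Vh)\,\kc=(2.2\pm0.4)\times10^{-3}\,\kL .
\end{equation}
This floor is independent of both scattering lengths and of the measured rate. It limits the suppression factor $\kc/k$ to about 90. Together with Eq.~(\ref{eq:exp}) at two standard deviations, it confines that factor between about 5 and 90.

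Equation~(\ref{eq:main}) also separates the two causes of imperfect extinction. Thermal dephasing sets in at $T_0=E^*/(4b^2\kB)=65$\,mK, in agreement with the onset found numerically in Ref.~\cite{katz}. For $T\ll T_0$ it reduces the visibility by $(1-2/\pi)T/T_0$, which is $0.0034$ at $0.6$\,mK. The hyperfine loss is almost four times larger, and it dominates below about $2$\,mK.

We next convert the measurement into a phase. Its central value gives $\bar\Delta_{87}=\pm0.058\pi$ modulo $\pi$. At two standard deviations, Eq.~(\ref{eq:bound}) gives
\begin{equation}\label{eq:phase}
|\bar\Delta_{87}|\le0.11\pi \pmod\pi
\end{equation}
for any arrangement of shape resonances. After the thermal and hyperfine offsets are removed, the difference of the $s$-wave quantum defects is $0.02\pm0.11$ modulo one.

The full phase is $\Delta\simeq\pi N$, where $N$ is the difference between the numbers of levels supported by the two potentials. Two independent \textit{ab initio} calculations~\cite{jraij,schnabel} give $N=209.5$ and $212.6$~\cite{katz}. They disagree on the fractional part, but they agree on $N$ to $1.5\%$. This is enough to fix the isotope shift, because $N$ scales as the square root of the mass. Mass scaling is well established for neutral Rb~\cite{verhaar} and has been applied to phase-locked spin exchange~\cite{sikorsky,walewski}. Taking $N=211\pm4$, we find
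\begin{equation}\label{eq:iso}
\bar\Delta_{87}-\bar\Delta_{85}=(2.44\pm0.05)\,\pi .
\end{equation}
The shift is close to an odd multiple of $\pi/2$. The two isotopes therefore cannot both be strongly suppressed, and the dark fringe observed in $^{87}$Rb implies a bright fringe in $^{85}$Rb.

For $^{85}$Rb, $I=5/2$ and $\kc=5\kL/24\simeq0.208\,\kL$. At $0.6$\,mK, Eq.~(\ref{eq:main}) predicts
\begin{equation}\label{eq:85}
k_{85}\simeq0.36\,\kL\quad\text{or}\quad0.42\,\kL ,
\end{equation}
for the positive and negative sign of $\bar\Delta_{87}$, respectively. This is $(0.9\text{--}1.0)\times10^{-9}$\,cm$^3$/s, or 24 to 28 times the central value of Eq.~(\ref{eq:exp}). If the measurement at two standard deviations, the value of $N$ and the resonance positions are all chosen to minimize the rate, we still obtain
\begin{equation}\label{eq:85bound}
k_{85}\ge0.22\,\kL>\kc .
\end{equation}

\section*{Discussion and outlook}
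The depth of quantum suppression in HDRCE is set by a classical dwell time and the atomic hyperfine constant. Equations~(\ref{eq:main})--(\ref{eq:bound}) apply to other alkali-metal atoms colliding with their parent ions, provided $\zeta$ and $\epsilon$ are small and $L_T$ is large. The limit is most restrictive for heavy species with large hyperfine splittings.

The isotope reversal offers a sharp test. A single small rate could in principle reflect a weak coupling instead of interference. A weak electronic coupling would be nearly the same in both isotopes, whereas interference predicts a 25-fold change for a $2\%$ change in mass. The quantum-logic method of Ref.~\cite{katz} could perform this test, once its efficiency is recalibrated for the smaller energy release of $^{85}$Rb.

Mixed isotopes could fix the remaining sign. For charge transfer from $^{87}$Rb($F=2$) to $^{85}$Rb$^+$, the phase shift is $1.23\pi$. Neglecting hyperfine and isotopic energy differences at short range, we estimate a rate of $0.26\,\kL$ for positive $\bar\Delta_{87}$ and $0.62\,\kL$ for negative $\bar\Delta_{87}$.

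Our derivations are semiclassical expansions whose small parameters are given in the Methods. We have not compared them with a coupled-channel calculation, and the uncertainties of $\tau$ and $N$ are estimates. Equation~(\ref{eq:bound}) is one-sided, and resonances can raise a rate above Eq.~(\ref{eq:main}). As in Ref.~\cite{katz}, we assume a thermal distribution and neglect anisotropic spin couplings and the $3$\,G magnetic field. The field does not affect the spin-averaged single-passage probability, but it can move barrier resonances, and $\eta$ is derived for zero field. The results from Eq.~(\ref{eq:phase}) onward that use the measured rate also inherit its correction for trap-assisted bound states~\cite{pinkas}.

\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\part*{\centerline{Methods}}

\section*{Spin Hamiltonian and Channel Weights}
Let $\mu$ be the reduced mass, $\bar V=(V_g+V_u)/2$ the mean potential and $J=V_u-V_g>0$ the exchange splitting. At long range $\bar V\to-C_4/R^4$. We define $R^*=\sqrt{2\mu C_4}/\hbar$ and $E^*=\hbar^2/(2\mu R^{*2})$. We also write $K=2I+1$ and $n=F_{\rm tot}+\frac12$.

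For given $F_{\rm tot}$, the total nuclear spin is $\mathcal I=n-1$ or $\mathcal I=n$. Exchange symmetry of the nuclei assigns the gerade state to even $l+\mathcal I$ and the ungerade state to odd $l+\mathcal I$. In either state the electron is on each nucleus with probability one half. The diagonal hyperfine energy is therefore $(A/2)\,\mathbf s\cdot\boldsymbol{\mathcal I}$, where $\mathbf s$ is the electron spin. It equals $A(n-1)/4$ for $\mathcal I=n-1$ and $-A(n+1)/4$ for $\mathcal I=n$. These values differ by $An/2=\Eh\,n/K$.

The two eigenvalues of the hyperfine operator differ by $\Eh$, which fixes its off-diagonal element. Measuring energy from the upper threshold, and taking $\sigma_z=+1$ for the ungerade state, the potential matrix is
\begin{equation}\label{eq:H}
\bar V+\frac J2\sigma_z+\frac{\Eh}{2}\left(\cos\vartheta\,\sigma_z+\sin\vartheta\,\sigma_x-1\right),
\end{equation}
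where $\cos\vartheta=c=\pm n/K$ and the sign alternates with $l$. This is equivalent to the frame transformation of Refs.~\cite{li,katz}. The entrance state is $(\cos\frac\vartheta2,\sin\frac\vartheta2)$ and the exit state is $(-\sin\frac\vartheta2,\cos\frac\vartheta2)$.

For an unpolarized ion, block $n=1,\dots,K$ has weight $g_n=2n/[K(K+1)]$. The block $n=K$ has a single channel and does not contribute. The standard sums of $n^3$ and $n^5$ give
\begin{align}
\sum_n g_n(1-c^2)&=\frac{K-1}{2K}=\frac{I}{2I+1},\label{eq:sum1}\\
\sum_n g_n(1-c^2)c^2&=\frac{(K+1)(K-1)^2}{6K^3}.
\end{align}
We denote by $\langle\cdot\rangle$ the normalized average with weights $g_n(1-c^2)$, so that $\langle c^2\rangle=(K^2-1)/(3K^2)$.

\section*{Passage Through the Exchange Region}
The spin basis changes in a narrow zone around $R_x$. There the local kinetic energy is about $60$\,K, far above $\Eh/\kB=0.33$\,K and the collision energy. In that zone $J/(2|\bar V|)\simeq0.04$, and the local wavenumber is about 13 times the logarithmic slope of $J$. Both channels can thus be described by one trajectory $R(t)$ on $\bar V$. Zones of this kind are described by the exponential models of Demkov and Nikitin~\cite{demkov,nikitin}. We need only the first order, which we derive directly.

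Let $\Phi(t)=\hbar^{-1}\int_{-\infty}^tJ\,dt'$ on the incoming leg. In the interaction picture with respect to $J\sigma_z/2$, the traceless part of Eq.~(\ref{eq:H}) becomes
\begin{equation}
H_I=\frac{\Eh}{2}\left[c\,\sigma_z+\sin\vartheta\,(\cos\Phi\,\sigma_x-\sin\Phi\,\sigma_y)\right].
\end{equation}
We compare it with a Hamiltonian whose transverse part is switched off at a time $t_x$,
\begin{equation}
H_0=\frac{\Eh}{2}\left[c\,\sigma_z+\sin\vartheta\;\Theta(t_x-t)\,\sigma_x\right].
\end{equation}
In the zone, $\Phi=\Phi_xe^{\kappa(t-t_x)}$. The difference $H_I-H_0$ is exponentially small before $t_x$ and oscillates ever faster after it. To first order in $\zeta=\Eh/(\hbar\kappa)$, it acts as an impulse at $t_x$. With $dt=d\Phi/(\kappa\Phi)$, the required integrals are
\begin{align}
\int[\cos\Phi-\Theta(t_x-t)]\,dt&=-\frac{\gamma_E+\ln\Phi_x}{\kappa},\\
\int\sin\Phi\,dt&=\frac{\pi}{2\kappa}.
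\end{align}
The choice $\Phi_x=e^{-\gamma_E}$ makes the first integral vanish and defines $R_x=R(t_x)$. The second gives a rotation about the $y$ axis,
\begin{equation}\label{eq:tilt}
\vartheta\to\vartheta'=\vartheta-\frac\pi2\zeta\sin\vartheta .
\end{equation}
As a check, for $\vartheta=\pi/2$ the gerade population is $\sin^2(\vartheta'/2)=\frac12(1-\pi\zeta/2)$. This is the first-order expansion of Demkov's exact result $1/(1+e^{\pi\zeta})$.

Outside $R_x$, $H_0$ only multiplies the entrance and exit states by phases, which do not affect probabilities. Inside $R_x$, the two molecular states propagate independently, on the potentials $V_g-c\Eh/2$ and $V_u+c\Eh/2$. A potential shift $\delta V$ changes a WKB phase by $-\delta V\tau_i/(2\hbar)$, where
\begin{equation}\label{eq:tau}
\tau_i=2\int_{R_i}^{R_x}\frac{dR}{\sqrt{-2V_i/\mu}},\qquad i=g,u,
\end{equation}
and $R_i$ is the inner turning point. The shifted phases therefore satisfy
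\begin{equation}
\delta_g'-\delta_u'=\Delta+\frac{c\Eh(\tau_g+\tau_u)}{4\hbar}=\Delta+c\,\epsilon ,
\end{equation}
with $\tau=(\tau_g+\tau_u)/2$. The constant term in Eq.~(\ref{eq:H}) means that $\Delta$ is evaluated at energy $E+\Eh/2$, where $E$ is the collision energy.

The Hamiltonian is real, so the outgoing leg is the transpose of the incoming one. Up to a phase, the de-excitation amplitude is
\begin{equation}
s_{01}=\tfrac12\sin\vartheta'\left(e^{2i\delta_g'}-e^{2i\delta_u'}\right).
\end{equation}
From Eq.~(\ref{eq:tilt}), $\sin^2\vartheta'=(1-c^2)(1-\pi\zeta c)$ to first order. Setting $p=|s_{01}|^2$ gives Eq.~(\ref{eq:p}). The omitted phases are of order $\zeta^2\sim10^{-3}$, compared with a typical $|c|\epsilon\simeq0.08$.

\section*{Partial-Wave and Thermal Averaging}
Let $\lambda=l+\frac12$ and $\Lambda=\lambda^2$. If $P$ is the spin-averaged reaction probability, the thermal rate is
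\begin{equation}\label{eq:rate}
\frac{k}{\kL}=\frac{\int_0^\infty dE\,e^{-E/\kB T}\sum_l2\lambda\,P(E,l)}{\int_0^\infty dE\,e^{-E/\kB T}L^2(E)},
\end{equation}
where $L^2=2\sqrt{E/E^*}$. Classical capture sets $P=p$ for $\Lambda<L^2$ and $P=0$ otherwise.

After the energy integral, each wave has weight $2\lambda\,G(\lambda)$ with $G=e^{-\lambda^4/L_T^4}$. The difference between the total weights of even and odd waves is $\sum_{l\in\mathbb Z}(-1)^l\lambda G(\lambda)$. By Poisson summation, it is given by the Fourier transform of $\lambda G$ at odd multiples of $\pi$, and it is negligible for $L_T\gg1$. The same holds when $G$ is multiplied by the slowly varying factor $e^{2ib\Lambda}$. We may thus average over the sign of $c$ and replace $\sum_l2\lambda$ by $\int d\Lambda$, with relative error of order $L_T^{-2}$.

Averaging Eq.~(\ref{eq:p}) over that sign and over $n$, and using Eq.~(\ref{eq:sum1}), gives
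\begin{align}
\bar p=\frac{\kc}{\kL}\big[1&-\langle\cos2c\epsilon\rangle\cos2\Delta\nonumber\\
&-\pi\zeta\langle c\sin2c\epsilon\rangle\sin2\Delta\big].
\end{align}
The last term shifts $\Delta$ by $-\phi$, with $\phi\simeq\pi\zeta\epsilon\langle c^2\rangle$. It changes the depth of the minimum by a fraction $\pi^2\zeta^2\langle c^2\rangle$, which is $0.4\%$ for $^{87}$Rb. Hence
\begin{equation}\label{eq:pbar}
\bar p=\frac{\kc}{\kL}\left[1-\Vh\cos2(\Delta-\phi)\right],\quad \Vh=\langle\cos2c\epsilon\rangle .
\end{equation}
Expanding $\Vh\simeq1-2\epsilon^2\langle c^2\rangle$ with $\epsilon=AK\tau/(4\hbar)$ gives Eq.~(\ref{eq:Vh}). For $I=3/2$, the unexpanded form is
\begin{equation}
\Vh=\tfrac14\cos\tfrac\epsilon2+\tfrac25\cos\epsilon+\tfrac7{20}\cos\tfrac{3\epsilon}2 .
\end{equation}

Following Refs.~\cite{cote,verhaar}, we expand the phase linearly, $\Delta-\phi=\Delta_0+aE+b\Lambda$. In terms of the Born--Oppenheimer quantum defects,
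\begin{equation}\label{eq:D0}
\Delta_0=\pi\left(\mu_g^{(0)}-\mu_u^{(0)}\right)+a\Eh/2-\phi .
\end{equation}
Classical capture requires $E>E^*\Lambda^2/4$. Let $q=1-2ia\kB T$. Integrating over $E$ first, the average of $e^{2i(aE+b\Lambda)}$ is
\begin{align}
\chi&=\frac{\int_0^\infty d\Lambda\;e^{-qE^*\Lambda^2/4\kB T+2ib\Lambda}}{q\int_0^\infty d\Lambda\;e^{-E^*\Lambda^2/4\kB T}}\nonumber\\
&=q^{-3/2}\,w\!\left(2b\sqrt{\kB T/(qE^*)}\right).
\end{align}
The second line uses $\int_0^\infty e^{-\alpha x^2+i\beta x}dx=\frac12\sqrt{\pi/\alpha}\;w(\beta/2\sqrt\alpha)$. For Rb, $|a|\kB\simeq0.09$\,K$^{-1}$, so $q\simeq1$ well below $1$\,K. This gives Eq.~(\ref{eq:main}). For small real $z$, $|w|\simeq1-(1-2/\pi)z^2$ and $\arg w\simeq2z/\sqrt\pi$.

\section*{Tunneling and Shape Resonances}
The centrifugal barrier lies near $500\,a_0$ and is separated from $R_x$ by a region in which WKB propagation is accurate. The exit channel has an energy of $4\times10^6E^*$, so its reflection is negligible for the populated partial waves. Let $\mathcal T$ be the transmission probability of the entrance barrier, and let $\rho=\sqrt{1-\mathcal T}$. The short-range elastic amplitude has modulus $\sqrt{1-p}$ by unitarity. Summing the repeated reflections in each block gives
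\begin{equation}\label{eq:FP}
P=\frac{\mathcal T p}{\left|1-\rho\sqrt{1-p}\;e^{i\varphi}\right|^2},
\end{equation}
where $\varphi$ is the round-trip phase. This structure is familiar from quantum-defect models of reactive collisions~\cite{gao,jachymski}. The unknown common phase enters only through $\varphi$. By the triangle inequality, for every $\varphi$,
\begin{equation}\label{eq:f}
P\ge p\,f,\qquad f=\frac{\mathcal T}{(1+\rho)^2}=\frac{1-\rho}{1+\rho}.
\end{equation}

To find $\mathcal T$, write the radial function as $\sqrt R\,y(\xi)$, with $R=R^*(E^*/E)^{1/4}e^\xi$. For the polarization potential, this gives the modified Mathieu equation~\cite{vogt}
\begin{equation}
y''+(L^2\cosh2\xi-\Lambda)\,y=0 .
\end{equation}
For large $L$ the barrier top is parabolic, $\cosh2\xi\simeq1+2\xi^2$. The standard transmission formula for such a barrier gives
\begin{equation}
\mathcal T=\frac1{1+e^x},\qquad x=\frac{\pi(\Lambda-L^2)}{\sqrt2\,L}.
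\end{equation}
Then $dx=2\,d\rho/[\rho(1-\rho^2)]$. The lower limit $\Lambda=0$ corresponds to $x_0=-\pi L/\sqrt2$ and $\rho_0\simeq e^{x_0/2}\ll1$. Therefore
\begin{equation}
\int_{x_0}^\infty f\,dx=\int_{\rho_0}^1\frac{2\,d\rho}{\rho(1+\rho)^2}\simeq-x_0-1-2\ln2 ,
\end{equation}
and
\begin{equation}
\int_0^\infty f\,d\Lambda=L^2-\frac{\sqrt2}{\pi}(1+2\ln2)\,L+O(1).
\end{equation}
Inserted in Eq.~(\ref{eq:rate}), the positive weight $f$ has total mass
\begin{equation}
\eta=1-\frac{\sqrt2\,(1+2\ln2)}{\pi}\,\frac{\Gamma(5/4)}{\Gamma(3/2)}\,\frac1{L_T}=1-\frac{1.10}{L_T}.
\end{equation}

The function $f$ is the same in every spin block, and its thermal average is smooth in $\lambda$. The spin and parity average of Eq.~(\ref{eq:pbar}) therefore applies unchanged, and
\begin{equation}
k\ge\eta\,\kc\left[1-\Vh\,\mathrm{Re}\left(e^{2i\Delta_0}\tilde\chi\right)\right].
\end{equation}
Here $\tilde\chi$ is the average of $e^{2i(aE+b\Lambda)}$ with the normalized weight $f e^{-E/\kB T}$. This is Eq.~(\ref{eq:bound}). Because $|\tilde\chi|\le1$, Eq.~(\ref{eq:floor}) follows for any $\Delta_0$, $a$ and $b$. Replacing $\chi$ by $\tilde\chi$ changes the thermal corrections by a fraction of order $1/L_T$, which is about $10^{-3}\pi$ in $\bar\Delta$ at $0.6$\,mK.

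The typical effect of the barrier follows by averaging Eq.~(\ref{eq:FP}) over $\varphi$, which gives $p/(1+pe^x)$. The same integrations then multiply the classical-capture rate by $1+0.46\ln(1/p)/L_T$. At $0.6$\,mK this factor is $1.11$ for $p=0.04$ and $1.02$ for $p=0.5$.

\section*{Determination of Short-Range Parameters}
This section uses atomic units. For $^{87}$Rb, $\mu=79213$, $\Eh=1.0388\times10^{-6}$ and $C_4=159.9$, so that $R^*=5033$ and $E^*/\kB=78.7$\,nK. For $R\ge19$ we take
\begin{align}
\bar V&=-159.9\,R^{-4}-3260\,R^{-6},\\
J&=0.0466\,R^{2.6095}e^{-0.55409R}.
\end{align}
The $R^{-6}$ coefficient is half the quadrupole polarizability~\cite{safronova}. The splitting is the standard asymptotic form $J=\mathcal A^2R^{2\nu-1}e^{-R/\nu-\nu}$~\cite{bardsley}. The ionization energy fixes $\nu=1.8048$, and we use the Coulomb-approximation amplitude $\mathcal A^2=(2/\nu)^{2\nu}/[\nu^2\Gamma(\nu)\Gamma(\nu+1)]$.

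This model has no fitted parameter. It gives an ungerade well of depth $77$\,cm$^{-1}$ at $R=23.1$. Coupled-cluster calculations give $80\pm9$\,cm$^{-1}$ at $R=22.98$~\cite{schnabel}. It also gives a zero-energy WKB phase $\mu_u^{(0)}=75.6$, compared with $75.5$ and $77.4$ for the two \textit{ab initio} curves~\cite{katz}.

At $R=30.5$, $J=1.593\times10^{-5}$ and the velocity is $v=6.905\times10^{-5}$. The ratio $J/v$ decays with logarithmic slope $0.402$. The variation of that slope multiplies $\int_R^\infty(J/v)\,dR$ by $0.976$, which gives $\Phi=0.56$. Hence $R_x=30.5$, $\kappa=J/\Phi=2.84\times10^{-5}$ and $\zeta=0.037$.

We evaluate Eq.~(\ref{eq:tau}) by Simpson's rule, using the nodes in Table~\ref{tab}. The ungerade turning point is $R_u=19.221$, where the slope of $-V_u$ is $2.533\times10^{-4}$. With equal steps in $\sqrt{R-R_u}$, we find $\tau_u=3.00\times10^5$.

\begin{table}[b]
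\caption{\textbf{Quadrature nodes for the dwell times.} All values are in atomic units.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$R$ & 19.221 & 19.926 & 22.041 & 25.565 & 30.5\\
$-10^4V_u$ & 0 & 1.476 & 3.356 & 3.086 & 1.809\\
\hline
$R$ & 19 & 21.875 & 24.75 & 27.625 & 30.5\\
$-10^4V_g$ & 26.52 & 11.26 & 5.520 & 3.122 & 1.968
\end{tabular}
\end{ruledtabular}
\end{table}

On the gerade curve, one leg from $R=30.5$ to $19$ takes $0.995\times10^5$. Inside $R=19$ we use a Morse potential $D(Y^2-2Y)$ with $Y=e^{-\alpha(R-R_e)}$. We take $D=0.02826$ and $R_e=9.063$ from Ref.~\cite{schnabel}. Continuity at $R=19$ gives $Y=0.0481$ and $\alpha=0.305$. The time to the turning point is then
\begin{equation}
\frac{\sqrt{2/Y-1}}{\alpha\sqrt{2D/\mu}}=0.247\times10^5 .
\end{equation}
Thus $\tau_g=2.48\times10^5$ and $\tau=2.74\times10^5$, or $6.6$\,ps. This gives $\epsilon=0.142$.

Only $9\%$ of $\tau$ is spent inside $R=19$, where the Morse form is crude and the contact coupling can differ appreciably from its atomic value. A $30\%$ error there changes $\epsilon$ by $3\%$. A $20\%$ change in $J$ moves $R_x$ by $0.45$, which corresponds to $5\%$ of $\tau$. We allow a few percent more for the variation of $\kappa$ across the zone and of $A$ at larger $R$, and assign $10\%$ overall.

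The energy slope is $a\simeq(\tau_g-\tau_u)/2$. Including the small contribution from $R>R_x$, we find $a=-2.7\times10^4$. The partial-wave slope is $b=\pi(\beta_g-\beta_u)$, where $\beta_{g,u}$ are the curvature parameters of Ref.~\cite{katz}. Its two potential sets give $b=-5.7\times10^{-4}$ and $-5.3\times10^{-4}$, and we use $-5.5\times10^{-4}$. At $0.6$\,mK the argument of $w$ is then $-0.096$, and $\mathcal V=0.984$.

\section*{Mass Scaling and Comparison with Experiment}
The central value of Eq.~(\ref{eq:exp}) is $k/\kc=0.080$. Equation~(\ref{eq:main}) then gives $\cos2\bar\Delta_{87}=0.935$, or $\bar\Delta_{87}=\pm0.058\pi$.

At two standard deviations, $k/\kc\le0.208$. Equation~(\ref{eq:bound}) requires $\mathcal V\cos2\bar\Delta_{87}\ge1-0.208/0.917=0.773$. Since $\mathcal V\le1$, we obtain Eq.~(\ref{eq:phase}).

Three offsets separate $\bar\Delta$ from $\pi(\mu_g^{(0)}-\mu_u^{(0)})$. For $^{87}$Rb they are $\frac12\arg w=-0.017\pi$, $a\Eh/2=-0.0045\pi$ and $-\phi=-0.0016\pi$. Their sum, $-0.023\pi$, gives the quantum-defect interval quoted in the main text.

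At zero energy, the WKB phase difference is
\begin{equation}
\pi N=\frac{\sqrt{2\mu}}{\hbar}\left(\int_{R_g}^\infty\!\sqrt{-V_g}\,dR-\int_{R_u}^\infty\!\sqrt{-V_u}\,dR\right).
\end{equation}
The turning-point and threshold phases are the same for both potentials and cancel, so $N\propto\sqrt\mu$. Corrections to the WKB phase are small and change by only about $1\%$ between isotopes. The potentials themselves differ between isotopes by a relative amount of order $(m_e/m)(\delta m/m)\sim10^{-7}$, which is negligible even after multiplication by $N$.

The quantum defects reported in Ref.~\cite{katz} give $N=286.89-77.38=209.51$ and $N=288.12-75.49=212.63$. We adopt $207\le N\le215$, which extends more than two units beyond both values. The masses $84.91179$\,u and $86.90918$\,u give
\begin{equation}
1-\sqrt{m_{85}/m_{87}}=0.011558 ,
\end{equation}
so that $N$ decreases by an amount $\delta N$ between $2.392$ and $2.485$. For the mixed pair, the corresponding factor is $0.005829$.

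For $^{85}$Rb, $\Eh/h=3.036$\,GHz. At $0.6$\,mK we then have $\epsilon=0.063$, $\mathcal V=0.994$ and $\eta=0.916$. The three offsets sum to $-0.019\pi$, which is $0.004\pi$ above their value for $^{87}$Rb. This establishes Eq.~(\ref{eq:iso}). Writing $\bar\Delta_{85}=\pi(X-\frac12)$ modulo $\pi$, we have
\begin{equation}
X=\bar\Delta_{87}/\pi+(2.5-\delta N)+0.004 ,
\end{equation}
and $k_{85}=\kc(1+\mathcal V\cos2\pi X)$ for classical capture. With $N=211$ and $\bar\Delta_{87}=\pm0.058\pi$, we find $X=0.123$ or $0.007$, which gives Eq.~(\ref{eq:85}).

Over the full ranges of Eq.~(\ref{eq:phase}) and of $N$, $|X|\le0.222$, and so $\cos2\pi X\ge0.175$. Equation~(\ref{eq:bound}) then gives
\begin{equation}
k_{85}\ge0.916\,(1+0.99\times0.175)\,\tfrac5{24}\,\kL=0.224\,\kL ,
\end{equation}
which is Eq.~(\ref{eq:85bound}).

\end{document}
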